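\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notations}{Notations}

\title{Eigenvalue bounds for Dirac operators\\ by integrals along Lipschitz curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the line, the eigenvalues of non-selfadjoint Dirac and Schr\"odinger operators are controlled by the $L^1$ norm of the potential. We prove that bounds of the same form hold in every dimension, with the $L^1$ norm replaced by the largest integral of $|V|$ along a Lipschitz curve of slope at most $\delta$, for any $\delta>0$. The regularity of the curves is optimal: the bounds fail for straight lines, for curves of bounded total curvature, and for any prescribed modulus of continuity of the tangent.

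We then treat potentials of arbitrary size that can be approximated in this norm by bounded ones with compact support. The Dirac operator has no embedded eigenvalues beyond the thresholds, and its eigenvalues lie in a compact set as soon as the anti-Hermitian part of $V$ is small. The last condition cannot be dropped.

The main tool is a uniform resolvent estimate, which shows that the Mizohata--Takeuchi conjecture holds without loss when lines are replaced by such curves.
\end{abstract}

\section{Introduction}

We study the eigenvalues of the perturbed Dirac operator
\[
\D_V=\D_0+V,\qquad \D_0=-i\alpha\cdot\nabla+m\alpha_0,\qquad m\ge0,
\]
on $L^2(\R^n;\C^N)$, where $n\ge2$ and $N=2^{\lceil n/2\rceil}$. The Hermitian matrices $\alpha_0,\dots,\alpha_n$ satisfy $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$, so that $\D_0^2=-\Delta+m^2$ and $\sigma(\D_0)=(-\infty,-m]\cup[m,\infty)$. The potential $V\colon\R^n\to\C^{N\times N}$ is a Borel function, not necessarily Hermitian, and $|V(x)|$ is its operator norm.

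In dimension one the relevant quantity is $\int|V|$. Abramov, Aslanyan and Davies \cite{AAD} proved that $|\zeta|^{1/2}\le\frac12\n{v}_{L^1}$ for the eigenvalues $\zeta$ of $-d^2/dx^2+v$. Cuenin, Laptev and Tretter \cite{CLT} proved that, if $\n{V}_{L^1}<1$, the non-embedded eigenvalues of $\D_V$ lie in two disks around $\pm m$.

For $n\ge2$, Lebesgue norms are only a partial substitute. Frank \cite{Fra} bounded the eigenvalues of $-\Delta+v$ in terms of $\n{v}_{L^p}$ for $n/2<p\le(n+1)/2$, and B\"ogli and Cuenin \cite{BC} showed that no such bound holds for larger $p$. The exponent $p=n$, which scales like $L^1(\R)$, is thus out of range. Accordingly, the $L^p$ enclosures for $\D_V$ are unbounded; see Cuenin \cite{Cue17,Cue20}. D'Ancona, Fanelli and Schiavone \cite{DFS} recovered the two disks by assuming that the mixed norm
\[
\n{V}_Y=\max_{1\le j\le n}\n{V}_{L^1_{x_j}L^\infty_{\widehat x_j}}
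\]
is small, where $\widehat x_j$ denotes the variables other than $x_j$. With Krej\v ci\v r\'ik \cite{DFKS}, they also obtained enclosures in terms of dyadic weighted norms. The first condition depends on a choice of axes, and the second on a choice of origin.

At high energy waves travel along rays, so the natural guess for an intrinsic condition is that the integrals of $|V|$ over all straight lines should be small. The resolvent estimate behind this guess would imply the Mizohata--Takeuchi conjecture for the sphere. It holds for radial weights, by Barcel\'o, Ruiz and Vega \cite{BRV}. However, Cairo \cite{Cai} disproved the conjecture, and it is now known to fail by a power of the scale \cite{CGKOZZ}.

We show that the guess becomes correct if the lines are allowed to wiggle, by an angle as small as one likes. We then remove the smallness assumption on the Hermitian part of the potential.

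\begin{notations}
Fix $0<\delta\le1/2$ for the whole paper. For a unit vector $e$, an \emph{$(e,\delta)$-curve} is a Lipschitz map $\gamma$ from a compact interval to $\R^n$ with $|\gamma'-e|\le\delta$ almost everywhere. We set
\[
\n{V}_\Gamma=\n{V}_{\Gamma_\delta}:=\sup\Big\{\int_\gamma|V|\,ds\colon\ \gamma\text{ is an $(e,\delta)$-curve for some }e\Big\}.
\]
This norm is invariant under rigid motions and under $V\mapsto\lambda V(\lambda\,\cdot)$, and for $n=1$ it is the $L^1$ norm. An $(e,\delta)$-curve with endpoints in a ball of radius $r$ has length at most $6r$, hence
\begin{equation}\label{ball}
\n{\one_{B(x,r)}}_\Gamma\le6r.
\end{equation}
We denote by $\Gamma^0$ the closure in this norm of the bounded potentials with compact support.

A \emph{weight} is a Borel function $w\ge0$ with $\n{w}_\Gamma<\infty$. We write $\n{\cdot}$ for the norm of $L^2$ and of operators on $L^2$, and
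\[
\n{u}_w^2=\int w|u|^2,\qquad \n{g}_{1/w}^2=\int\frac{|g|^2}{w}\qquad(0/0=0).
\]
Further, $D=-i\nabla$, $R_H(z)=(H-z)^{-1}$, and
\[
\Lambda(z)=\max\Big\{\Big|\frac{z+m}{z-m}\Big|,\Big|\frac{z-m}{z+m}\Big|\Big\}^{1/2},
\]
with $\Lambda\equiv1$ if $m=0$. All constants may depend on $n$ and $\delta$.

If $\n{V}_\Gamma<\infty$, then $V$ is bounded from $H^{1/2}$ to $H^{-1/2}$; see \eqref{schur}. We define $\D_V$ on the domain $\{u\in H^{1/2}\colon\D_0u+Vu\in L^2\}$. For scalar $v$ with $\n{v}_\Gamma<\infty$, the operator $-\Delta+v$ is defined as a form sum.
\end{notations}

Our first result extends the two one-dimensional bounds to all dimensions.

\begin{theorem}\label{thm1}
There is $C_0=C_0(n,\delta)>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $m>0$ and $0<\n{V}_\Gamma<C_0$, then every eigenvalue of $\D_V$ lies in one of the two closed disks with centers $\pm x_0$ and radius $R_0$, where
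\[
x_0=m\,\frac{\mathcal V^2+1}{\mathcal V^2-1},\qquad R_0=m\,\frac{2\mathcal V}{\mathcal V^2-1},\qquad \mathcal V=\frac{C_0^2}{\n{V}_\Gamma^2}.
\]
\item If $m=0$ and $\n{V}_\Gamma<C_0$, then $\D_V$ has no eigenvalues and is similar to $\D_0$.
\item Every eigenvalue $\zeta$ of $-\Delta+v$ satisfies $C_0|\zeta|^{1/2}\le\n{v}_\Gamma$.
\end{enumerate}
\end{theorem}

The slope $\delta$ is arbitrary, but the curves cannot be required to be more regular than Lipschitz. Fix $A>0$ and a nondecreasing function $\omega$ with $\omega(0^+)=0$. Call an $(e,\delta)$-curve \emph{regular} if its unit tangent $\mathbf t$, as a function of arclength on $[0,\ell]$, has total variation at most $A$ or satisfies $|\mathbf t(s)-\mathbf t(s')|\le\omega(|s-s'|/\ell)$. Segments are regular.

\begin{theorem}\label{thm2}
Let $m\ge0$ and $\e>0$. There is a bounded potential $V$ with compact support such that $\int_\gamma|V|\,ds\le\e$ for every regular curve $\gamma$, while $\D_V$ has a non-real eigenvalue of modulus at least $1/\e$. Theorem~\ref{thm1}(iii) also fails, for every constant, if only regular curves are used.
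\end{theorem}

The remaining results concern large potentials.

\begin{theorem}\label{thm3}
Let $m\ge0$ and $V\in\Gamma^0$, Hermitian or not. Then $\D_V$ has no eigenvalues in $(-\infty,-m)\cup(m,\infty)$.
\end{theorem}

\begin{theorem}\label{thm4}
Let $m\ge0$ and let $V\in\Gamma^0$ be Hermitian. Then $\D_V$ is selfadjoint, and $\mathcal E:=\sigma_p(\D_V)\cup\{\pm m\}\subset[-m,m]$. For every $\eta>0$ there are $C,\e>0$, depending on $V$, $m$ and $\eta$, such that:
\begin{enumerate}[label=(\roman*)]
\item for every weight $w$ and every $z\in\rho(\D_V)$ with $\dist(z,\mathcal E)\ge\eta$,
\[
\n{w^{1/2}R_{\D_V}(z)w^{1/2}}\le C\n{w}_\Gamma;
\]
\item for every potential $V'$ with $\n{V'}_\Gamma<\e$, all eigenvalues of $\D_{V+V'}$ lie within distance $\eta$ of $\mathcal E$.
\end{enumerate}
Moreover, $\D_V$ has no singular continuous spectrum, and the wave operators for the pair $(\D_V,\D_0)$ exist and are complete.
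\end{theorem}

Without smallness of the anti-Hermitian part, the eigenvalues need not lie in any compact set.

\begin{theorem}\label{thm5}
Let $m\ge0$. There is a bounded potential $V$, supported in the unit cube, such that $\D_V$ has eigenvalues $z_j$ with $\Re z_j\to\infty$ and $\Im z_j\to1$.
\end{theorem}

\begin{remark}
The positive results all rest on the estimate
\[
|\zeta|^{1/2}\n{w^{1/2}R_{-\Delta}(\zeta)w^{1/2}}+\n{w^{1/2}\partial_jR_{-\Delta}(\zeta)w^{1/2}}\le C\n{w}_\Gamma
\]
of Lemma~\ref{lem1}. Taking imaginary parts, letting $\zeta\to1$ and dualizing, we get
\[
\int_{\R^n}|\widehat{f\,d\sigma}|^2\,w\,dx\le C\n{w}_\Gamma\int_{\mathbb S^{n-1}}|f|^2\,d\sigma .
\]
With $\delta=0$ this would be the Mizohata--Takeuchi conjecture. The positive results on that conjecture known to us either lose a power of the scale or need special weights: radial ones \cite{BRV}, weights built from slabs or thin neighbourhoods of nearly flat hypersurfaces \cite{CIW}, or planar sets of bounded complexity \cite{HWZ}. The results of Carbery, Iliopoulou and Wang \cite{CIW} are the closest in spirit to ours.
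\end{remark}

\begin{remark}
Let $\delta\le1/(2\sqrt n)$. Along an $(e,\delta)$-curve some coordinate is monotone with speed at least $1/(2\sqrt n)$. Hence, after changing $V$ on a null set,
\[
\n{V}_\Gamma\le3\sqrt n\,\n{V}_Y,\qquad \n{V}_\Gamma\le6\sum_{j\in\mathbb Z}2^j\n{V}_{L^\infty(2^{j-1}\le|x|<2^j)},
\]
the second bound by \eqref{ball}. So Theorem~\ref{thm1} contains the two theorems of \cite{DFS}, up to the values of the constants. By truncation, $V\in\Gamma^0$ if the dyadic sum is finite, or if $V\in Y$ tends to zero at infinity.

The gain over $Y$ can be large. Take $K$ points $x_i$ in the unit cube, at mutual distances at least $cK^{-1/n}$, with no $n+1$ on a hyperplane. For small $r$, the function $r^{-1}\sum_i\one_{B(x_i,r)}$ has $Y$ norm at least $2K/n$ in every orthonormal frame, while its $\Gamma$ norm is $O(K^{1/n})$. Remark~\ref{deform} shows that the $\Gamma$ norms are the best possible among conditions stable under small Lipschitz deformations.
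\end{remark}

\begin{remark}
For large potentials, embedded eigenvalues of Dirac operators were excluded by Berthier and Georgescu \cite{BG} under decay conditions in $|x|$. A limiting absorption principle uniform at high energy was proved by Erdo\u gan, Goldberg and Green \cite{EGG} for continuous Hermitian potentials with $|V|\le C(1+|x|)^{-1-\e}$. Vodev \cite{Vod} treated Schr\"odinger operators with bounded magnetic potentials. Theorems~\ref{thm3} and~\ref{thm4} hold in a scale-invariant class which requires no continuity, no boundedness and no pointwise decay.
\end{remark}

Section~\ref{sec2} contains the resolvent estimates. In Section~\ref{sec3} we deduce Carleman estimates from them. Section~\ref{sec4} gives the Birman--Schwinger principle and a converse to it, and the theorems are proved in Section~\ref{sec5}.

\section{Uniform resolvent estimates}\label{sec2}

Let $w$ be a weight. Polar coordinates centered at $x$ give $\int w(y)|x-y|^{1-n}dy\le C\n{w}_\Gamma$. By the Schur test,
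\begin{equation}\label{schur}
\n{w^{1/2}Tw^{1/2}}\le C\n{w}_\Gamma\quad\text{if the kernel of $T$ is bounded by }|x-y|^{1-n}.
\end{equation}
This applies to a multiple of $|D|^{-1}$. Therefore $w^{1/2}$ maps $H^{1/2}$ to $L^2$, and $L^2$ to $H^{-1/2}$, with norm at most $C\n{w}_\Gamma^{1/2}$.

\begin{lemma}\label{lem1}
For every weight $w$, every $\zeta\in\C\setminus[0,\infty)$ and $1\le j\le n$,
\[
|\zeta|^{1/2}\n{w^{1/2}R_{-\Delta}(\zeta)w^{1/2}}+\n{w^{1/2}\partial_jR_{-\Delta}(\zeta)w^{1/2}}\le C\n{w}_\Gamma .
\]
\end{lemma}

\begin{lemma}\label{lem2}
For every weight $w$ and every $z\in\rho(\D_0)$,
\[
\n{w^{1/2}R_{\D_0}(z)w^{1/2}}\le C\Lambda(z)\n{w}_\Gamma .
\]
\end{lemma}

\begin{remark}
A wave with frequencies near $e$ has a conserved current which on average points close to $e$. We test the conservation law against a bounded function that increases at rate $w$ in all directions near $e$. Such a function exists because of the bound on curves: its value at $x$ is the largest amount of $w$ that a curve can collect before reaching $x$. This is the width function that Alberti, Cs\"ornyei and Preiss \cite{ACP} use in the differentiability theory of Lipschitz maps.
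\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem1}]
We may assume that $\n{w}_\Gamma=1$ and that $w$ is not zero almost everywhere. By scaling and continuity we may take $|\zeta|=1$ and $\Im\zeta\ne0$. Fix a unit vector $e$ and a small $\theta>0$, to be chosen. Let $\phi(x)=c\,\theta^n(1+\theta|x|)^{-n-1}$ with $\int\phi=1$. Then
\begin{equation}\label{slow}
\phi(x+y)\le(1+\theta|y|)^{n+1}\phi(x),
\end{equation}
and hence $\phi*\phi\ge c_n\phi$. The convolution of $\phi$ with any nonnegative function also satisfies \eqref{slow}.

\smallskip
\textit{The width function.} The function $w_1=w*\phi$ is positive, bounded and continuous, and $\n{w_1}_\Gamma\le1$ by translation invariance. Set
\[
f_0(x)=\sup\Big\{\int_\gamma w_1\,ds\colon\ \gamma\text{ is an $(e,\delta)$-curve ending at }x\Big\}.
\]
Then $0\le f_0\le1$. Translating curves, we see that $f_0$ satisfies \eqref{slow}, so it is Lipschitz. If $|\nu-e|\le\delta$ and $t>0$, appending a segment to a curve gives
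\[
f_0(x+t\nu)\ge f_0(x)+|\nu|\int_0^tw_1(x+s\nu)\,ds.
\]
At each point of differentiability we thus have $\nu\cdot\nabla f_0\ge|\nu|w_1$ for all such $\nu$. In particular $e\cdot\nabla f_0\ge w_1$ and $e\cdot\nabla f_0\ge\delta|\nabla f_0|$. Put $f=f_0*\phi$ and $\mu=e\cdot\nabla f$. Then $\mu$ is bounded and satisfies \eqref{slow}, and
\begin{equation}\label{escape}
0\le f\le1,\qquad\mu\ge c_n\,w*\phi,\qquad\delta|\nabla f|\le\mu .
\end{equation}

For $b\in C_0^\infty(\R^n)$, the operator $T_b=b((D-e)/\theta)$ is a convolution with a kernel bounded by $C_b\theta^n(1+\theta|y|)^{-2n-2}$. The convolution of this bound with $\mu$, or with $w$, is at most $C_b'\mu$. By the Cauchy--Schwarz inequality, and then by duality,
\begin{equation}\label{mult}
\n{T_bu}_\mu+\n{T_bu}_w\le C_b\n{u}_\mu,\qquad\n{T_bw^{1/2}h}_{1/\mu}\le C_b\n{h},
\end{equation}
with constants depending only on $b$ and $n$.

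\smallskip
\textit{Frequencies near $e$.} We claim that, if $\theta=\theta(n,\delta)$ is small, then
\begin{equation}\label{cap}
\n{w^{1/2}\chi(D)R_{-\Delta}(\zeta)w^{1/2}}\le C_\chi\qquad\text{for every }\chi\in C_0^\infty(B(e,\theta)).
\end{equation}
Let $h\in L^2$, $g=\chi(D)w^{1/2}h$ and $u=R_{-\Delta}(\zeta)g$. Both $g$ and $u$ lie in every Sobolev space. If $b=1$ on the unit ball, then $u=T_bu$ and $(D_j-e_j)u=\theta\,T_{\xi_jb}u$. Hence \eqref{mult} gives
\begin{equation}\label{bern}
\n{u}_w\le C_n\n{u}_\mu,\qquad\n{(D-e)u}_\mu\le C_n\theta\n{u}_\mu,\qquad\n{g}_{1/\mu}\le C_\chi\n{h}.
\end{equation}
The current $J=\Re(\bar u\,Du)=e|u|^2+\Re(\bar u\,(D-e)u)$ satisfies
\[
-\dv J=\Im\zeta\,|u|^2+\Im(\bar ug).
\]
Multiply this identity by $f-1$ if $\Im\zeta>0$, or by $f$ if $\Im\zeta<0$, and integrate. The term with $\Im\zeta$ is then nonpositive. Using \eqref{escape} and \eqref{bern} we obtain
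\[
\Big(1-\frac{C_n\theta}{\delta}\Big)\n{u}_\mu^2\le\int\nabla f\cdot J\le\int|u||g|\le\n{u}_\mu\n{g}_{1/\mu}.
\]
With $\theta=\delta/(2C_n)$ this gives $\n{u}_\mu\le2\n{g}_{1/\mu}$, and \eqref{cap} follows from \eqref{bern}.

\smallskip
\textit{The remaining frequencies.} Choose finitely many unit vectors $e^{(l)}$ and functions $\chi_l\in C_0^\infty(B(e^{(l)},\theta))$ whose sum is $1$ near the unit sphere. We apply \eqref{cap} to $\chi_l$ and to $\xi_j\chi_l$. Since $||\xi|^2-\zeta|\ge||\xi|^2-1|$, the remainders
\[
\frac{1-\sum_l\chi_l(\xi)}{|\xi|^2-\zeta},\qquad\frac{\xi_j\,(1-\sum_l\chi_l(\xi))}{|\xi|^2-\zeta}
\]
are symbols of order $-1$, uniformly in $\zeta$. Their kernels are bounded by $C|x-y|^{1-n}$, and \eqref{schur} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
We have $R_{\D_0}(z)=(\alpha\cdot D+m\alpha_0+z)R_{-\Delta}(z^2-m^2)$. Moreover $|m\alpha_0+z|=\Lambda(z)|z^2-m^2|^{1/2}$ and $\Lambda\ge1$. The claim follows from Lemma~\ref{lem1}.
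\end{proof}

\section{Carleman estimates}\label{sec3}

In this section $E$ is real, $|E|>m$, and $k=\sqrt{E^2-m^2}$. Our aim is the following estimate, in which the potential is neither small nor Hermitian.

\begin{lemma}\label{lem3}
For every $\eta>0$ there is $\e_0=\e_0(n,\delta,m,\eta)>0$ with the following property. Let $V=V_1+V_2$, where $V_1$ is bounded with compact support and $\n{V_2}_\Gamma\le\e_0$. Then
\[
\n{u}_w\le C\n{w}_\Gamma\n{(\D_0+V-E)u}_{1/w}
\]
for all $|E|\ge m+\eta$, all weights $w$ and all $u\in H^{1/2}$ with compact support. The constant depends only on $n,\delta,m,\eta$ and $V_1$.
\end{lemma}

The proof has three ingredients. The first is an estimate with linear phases, in the spirit of Kenig, Ruiz and Sogge \cite{KRS}. We obtain it by writing Faddeev's Green function as an average of free resolvents and spectral densities. The second is an estimate with a bounded radial phase and no weight $w$, proved by the spherical energy method of Cardoso and Vodev \cite{CV} and Datchev \cite{Dat}. The third is a localization argument joining the two, whose idea comes from Koch and Tataru \cite{KT}.

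\begin{lemma}\label{lem4}
For every $\tau\in\R^n$ there is a two-sided fundamental solution $F_\tau$ of $\D_0-E$ such that, for every weight $w$ and every $g$ with compact support,
\[
\n{e^{\tau\cdot x}F_\tau*g}_w\le C\Lambda(E)\n{w}_\Gamma\n{e^{\tau\cdot x}g}_{1/w}.
\]
\end{lemma}

\begin{proof}
If the right-hand side is finite, then $g\in L^1\cap H^{-1/2}$. For $\tau=0$, let $F_0$ be the kernel of $R_{\D_0}(E+i0)$. Since $\hat g$ is smooth, $R_{\D_0}(E+i\e)g\to F_0*g$ in $L^2_{\rm loc}$. The estimate follows from Lemma~\ref{lem2} and Fatou's lemma.

Let $\tau\ne0$. The symbol of $e^{\tau\cdot x}(-\Delta-k^2)e^{-\tau\cdot x}$ is $p=p_1+ip_2$, where
\[
p_1=|\xi|^2-|\tau|^2-k^2,\qquad p_2=2\tau\cdot\xi .
\]
The gradients of $p_1$ and $p_2$ are independent where $p=0$, so $1/p$ is locally integrable. We let $e^{\tau\cdot x}F_\tau$ be the kernel of the Fourier multiplier $(\alpha\cdot(\xi+i\tau)+m\alpha_0+E)/p$. Put $p_\e=p+i\e\sgn p_2$, so that $|p_\e|\ge|p|$, and note that $|m\alpha_0+E|=\Lambda(E)k$. By dominated convergence and Fatou's lemma, it suffices to prove
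\begin{equation}\label{goal}
\n{w^{1/2}(q/p_\e)(D)w^{1/2}}\le C\n{w}_\Gamma\qquad\text{for }q=k\text{ and }q=\xi_j+i\tau_j,
\end{equation}
uniformly in $\e>0$.

For $s\in\R$ define
\[
r_s=\frac1{p_1-sp_2-i\e}=\frac1{|\xi-s\tau|^2-k_s^2-i\e},\qquad k_s^2=k^2+(1+s^2)|\tau|^2 ,
\]
and let $dP=ds/(\pi(1+s^2))$. Poisson's formula for a half-plane gives $\int r_s\,dP=(p_1-i|p_2|-i\e)^{-1}$. Hence, for $p_2\ne0$,
\begin{equation}\label{average}
\frac1{p_\e}=\int_\R\big(\Re r_s-i\sgn(p_2)\,\Im r_s\big)\,dP(s).
\end{equation}
Also $\int|q\,r_s|\,dP$ is a bounded function of $\xi$. Indeed, $|r_s|\le1/\e$ always, and for large $\xi$ we have $|r_s|\le2/p_1$ outside a set of $P$-measure $O(1/|\xi|)$. So we may use \eqref{average} between functions $w^{1/2}h\in L^2$, and such $h$ are dense in $L^2$. It remains to bound the two terms of \eqref{average} uniformly in $s$.

Write $\xi'=\xi-s\tau$. This shift is a conjugation by $e^{is\tau\cdot x}$, which commutes with $w$. We have $q=k$ or $q=\xi'_j+(s+i)\tau_j$, and both $k$ and $|(s+i)\tau_j|$ are at most $k_s$. Hence Lemma~\ref{lem1}, at the points $k_s^2\pm i\e$, gives the bound $C\n{w}_\Gamma$ for the multipliers $q\,\Re r_s$ and $k_s\Im r_s$. Finally, $\Im r_s\ge0$, and separating the cases $|\xi'|\le2k_s$ and $|\xi'|>2k_s$ we find
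\[
|q\sgn(p_2)\Im r_s|\le3k_s\Im r_s+2|\xi'|^{-1}.
\]
If $|b_1|\le b_2$, then $\n{w^{1/2}b_1(D)w^{1/2}}\le\n{w^{1/2}b_2(D)w^{1/2}}$, by the Cauchy--Schwarz inequality in $\xi$. Together with \eqref{schur}, this proves \eqref{goal}.
\end{proof}

We now introduce the radial phase. Let $R\ge4$ and $r=|x|$, and define $\vp$ by
\[
\vp(0)=0,\qquad\vp'(r)=r^{-1/2}(1+r/R)^{-1}.
\]
Then $\vp$ is bounded, $\vp(\infty)-\vp(R^2/4)\le4$, and $r\vp'\ge1/2$ on $[1,R^2]$. For $1\le r\le R^2$ put
\[
a=(\vp'/r)^{1/2},\qquad\kappa=(k^2+\vp'^2)^{1/2},\qquad\Omega=e^{2\vp}\,r\kappa^2/a .
\]
Extend these three functions continuously by constants to $r\le1$ and to $r\ge R^2$. Note that $a\le\sqrt2\,\kappa$. Finally, let
\[
\Sigma=\{1/4\le r\le4R^2\},\qquad\n{u}_*^2=\limsup_{L\to\infty}\frac1L\int_{|x|<L}|u|^2 .
\]
In the next two lemmas the constants are independent of $k$ and $R$.

\begin{lemma}\label{lem5}
There is an absolute constant $C_1\ge1$ such that the following holds when $k^2R\ge C_1$. If $u\in C^\infty(\R^n)$ and $h=(-\Delta-k^2)u$ is supported in $\Sigma$, then
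\[
\int_\Sigma\Omega\,a|u|^2\le C\int\frac{\Omega\,|h|^2}{a\kappa^2}+C\,\Omega(\infty)\n{u}_*^2 .
\]
\end{lemma}

\begin{proof}
Let $v=r^{(n-1)/2}e^\vp u$ and $\tilde h=r^{(n-1)/2}e^\vp h$. We view them as functions of $r$ with values in $L^2(\mathbb S^{n-1})$, whose norm and inner product we write as $|\cdot|$ and $\langle\cdot,\cdot\rangle$. Then
\[
v''=2\vp'v'+(r^{-2}\mathcal L-k^2-q)v-\tilde h,
\]
where $q=\vp'^2-\vp''$ and $\mathcal L=-\Delta_{\mathbb S^{n-1}}+(n-1)(n-3)/4\ge-1/4$. Set
\[
F=|v'|^2-r^{-2}\langle\mathcal Lv,v\rangle+(k^2+q)|v|^2,\qquad\beta=\frac{r^2}{1+r^2R^{-4}}.
\]
Since $2\beta/r=\beta'(1+r^2R^{-4})$, differentiation gives
\begin{align}
(\beta F)'&=(\beta'+4\beta\vp')|v'|^2+\frac{\beta'}{R^4}\langle\mathcal Lv,v\rangle+\big(\beta(k^2+q)\big)'|v|^2-2\beta\,\Re\langle\tilde h,v'\rangle\notag\\
&\ge\beta'G\,|v|^2-\frac{\beta}{4\vp'}|\tilde h|^2,\label{energy}
\end{align}
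where
\[
G=k^2+q+\tfrac12(1+r^2R^{-4})\,rq'-\tfrac14R^{-4}.
\]

We claim that $G\ge(k^2+\vp'^2)/10$. With $t=r/(R+r)$ we have $-\vp''=(\frac12+t)\vp'/r$. It follows that $q\ge\vp'^2$ and $rq'\ge-(\frac32+2t)q$. For $r\le R/10$, the term of $G$ containing $q'$ is therefore at least $-\frac9{10}q$. For $r\ge R/10$ it is at least
\[
-2(1+r^2R^{-4})\big(R^2r^{-3}+\tfrac32Rr^{-5/2}\big)\ge-C/R.
\]
The claim follows if $C_1$ is large.

We integrate \eqref{energy} from $0$. At the origin $\beta F=O(r^{n-1})$. For large $r$,
\[
\beta F\le CR^4e^{2\vp(\infty)}\int_{|x|=r}\big(|\nabla u|^2+k^2|u|^2\big).
\]
Averaging over $L\le r\le2L$ and using Caccioppoli's inequality, we get
\[
\liminf_{r\to\infty}\beta F\le CR^4e^{2\vp(\infty)}k^2\n{u}_*^2\le C\,\Omega(\infty)\n{u}_*^2,
\]
because $a(R^2)$ is comparable to $R^{-2}$. Finally, on $\Sigma$ the functions $e^{2\vp}\beta'(k^2+\vp'^2)$ and $e^{2\vp}\beta/\vp'$ are comparable to $\Omega a$ and $\Omega/(a\kappa^2)$ respectively.
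\end{proof}

\begin{lemma}\label{lem6}
Let $k^2R\ge C_1$ and $\Lambda(E)\le\Lambda_0$. Let $w$ be a weight with $\n{w}_\Gamma\le1$, and put $W=w+a\one_{\{r\le4R^2\}}$. Then every $u\in H^{1/2}$ with compact support satisfies
\[
\int\Omega\,W|u|^2\le C_2\int\frac{\Omega\,|(\D_0-E)u|^2}{W},\qquad C_2=C_2(n,\delta,\Lambda_0).
\]
\end{lemma}

\begin{proof}
Let $g=(\D_0-E)u$ and assume that $I=\int\Omega|g|^2/W$ is finite.

\smallskip
\textit{The covering.} The function $1/a$ is $2$-Lipschitz, and $1/a\le\sqrt2\,r$ for $1\le r\le R^2$. We can therefore cover this shell by finitely many balls $B_j=B(x_j,1/(100a_j))$, with $x_j$ in the shell and $a_j=a(x_j)$, so that the dilates $4B_j$ have overlap bounded in terms of $n$. Put $\tau_j=\nabla\vp(x_j)$. We add two more sets, $B_0$ and $B_\infty$, defined together with their dilates by
\[
tB_0=\{r<t\},\qquad tB_\infty=\{r>R^2/t\}.
\]
For these we put $\tau_0=\tau_\infty=0$, $a_0=1$ and $a_\infty=R^{-2}$.

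On $\Sigma$ the Hessian of $\vp$ is $O(a^2)$. So the following facts hold for all $j$, with uniform constants.
\begin{itemize}
\item On $4B_j$, the function $\Omega$ is comparable to a constant multiple of $e^{2\tau_j\cdot x}$. There $a$ is comparable to $a_j$, and $k+|\tau_j|+a_j\le C\kappa$.
\item The set $A_j=4B_j\setminus\overline{B_j}$ lies in $\Sigma$, and $\n{W\one_{4B_j}}_\Gamma\le C$ by \eqref{ball}.
\item There is a smooth $\chi_j$, equal to $1$ on $2B_j$ and supported in $3B_j$, with $|\chi_j|\le1$, $|\nabla\chi_j|\le Ca_j$ and $|\Delta\chi_j|\le Ca_j^2$.
\end{itemize}
By Lemma~\ref{lem4} with the weight $W\one_{4B_j}$,
\begin{equation}\label{local}
\int_{4B_j}\Omega\,W|F_{\tau_j}*f|^2\le C\int\frac{\Omega\,|f|^2}W\qquad\text{for $f$ with compact support in }4B_j.
\end{equation}

\smallskip
\textit{Estimate on $\Sigma$.} Cut $g$ along a measurable partition of $\R^n$ into pieces $g_j$ that vanish outside $B_j$. Put
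\[
U_j=F_{\tau_j}*g_j,\qquad u_1=\sum_j\chi_jU_j,\qquad u_2=u-u_1 .
\]
By \eqref{local},
\begin{equation}\label{Uj}
\sum_j\int_{4B_j}\Omega\,W|U_j|^2\le CI,\qquad\text{hence}\qquad\int_\Sigma\Omega\,a|u_1|^2\le CI .
\end{equation}
Near infinity $u_2=-U_\infty$. Lemma~\ref{lem4} with the weights $W\one_{4B_\infty}+L^{-1}\one_{\{r<L\}}$ therefore gives $\Omega(\infty)\n{u_2}_*^2\le CI$.

The distribution $(-\Delta-k^2)U_j=(\D_0+E)g_j$ is supported in $\overline{B_j}$, and $\chi_j=1$ near this set. Consequently
\[
h:=(-\Delta-k^2)u_2=\sum_j\big(2\nabla\chi_j\cdot\nabla U_j+(\Delta\chi_j)U_j\big).
\]
In $A_j$ the function $U_j$ solves the homogeneous Helmholtz equation. Thus $h$ is smooth and supported in $\Sigma$, and $u_2$ is smooth. Caccioppoli's inequality gives
\[
\int_{3B_j\setminus2B_j}e^{2\tau_j\cdot x}|\nabla U_j|^2\le C(k+|\tau_j|+a_j)^2\int_{A_j}e^{2\tau_j\cdot x}|U_j|^2 .
\]
Hence, by \eqref{Uj},
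\[
\int\frac{\Omega\,|h|^2}{a\kappa^2}\le C\sum_j\int_{A_j}\Omega\,a|U_j|^2\le CI .
\]
We apply Lemma~\ref{lem5} to the components of $u_2$ and add \eqref{Uj}. The result is
\begin{equation}\label{onSigma}
\int_\Sigma\Omega\,a|u|^2\le CI .
\end{equation}

\smallskip
\textit{Conclusion.} Since $\chi_ju$ has compact support, $\chi_ju=F_{\tau_j}*(\chi_jg-i(\alpha\cdot\nabla\chi_j)u)$. On $A_j$ we have $W\ge a$, so \eqref{local} gives
\[
\int_{B_j}\Omega\,W|u|^2\le C\int_{4B_j}\frac{\Omega\,|g|^2}W+C\int_{A_j}\Omega\,a|u|^2 .
\]
It remains to sum over $j$ and use \eqref{onSigma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem3}]
For $|E|\ge m+\eta$ we have $k\ge\eta$ and $\Lambda(E)\le\Lambda_0:=\Lambda(m+\eta)$. Define $\e_0$ by $16C_2\e_0^2=1$, and normalize $\n{w}_\Gamma=1/2$. Let $|V_1|\le M\one_{\{r\le M\}}$ with $M\ge4$.

We first rescale. For $0<\lambda\le1$, replace $u$, $V$, $w$, $m$, $E$ by $u(\lambda\,\cdot)$, $\lambda V(\lambda\,\cdot)$, $\lambda w(\lambda\,\cdot)$, $\lambda m$, $\lambda E$. This changes neither the desired inequality, nor the $\Gamma$ norms, nor $\Lambda(E)$. After the change,
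\[
|V_1|\le\lambda M\one_{\{r\le M/\lambda\}},\qquad k\ge\lambda\eta .
\]
Take $R=\max\{M/\lambda,\,C_1(\lambda\eta)^{-2}\}$. For $r\le M/\lambda$ we have $a\ge\frac12(\lambda/M)^{3/4}$. Hence $|V_1|\le2\e_0a$ once $\lambda$ is small in terms of $M$ and $\e_0$.

Apply Lemma~\ref{lem6} with the weight $w+|V_2|/(2\e_0)$. Then $W\ge w$ and $|V|\le2\e_0W$, so
\[
\int\Omega\,W|u|^2\le2C_2\int\frac{\Omega\,|(\D_0+V-E)u|^2}w+8C_2\e_0^2\int\Omega\,W|u|^2 .
\]
The last integral is finite because $u\in H^{1/2}$, so it can be absorbed. Finally, $k^2\le\kappa^2\le k^2+1\le(1+R)k^2$. Thus $\sup\Omega/\inf\Omega$ is bounded in terms of $R$ alone, uniformly in $E$.
\end{proof}

\section{The Birman--Schwinger principle}\label{sec4}

From now on, $1/C_0$ is the larger of the constants in Lemmas~\ref{lem1} and~\ref{lem2}. The first lemma of this section is standard; compare \cite{Kat,DFS}.

\begin{lemma}[Birman--Schwinger principle]\label{lem7}
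Let $\n{V}_\Gamma<\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda(z)\n{V}_\Gamma<C_0$, then $z$ is not an eigenvalue of $\D_V$. If also $z\in\rho(\D_0)$, then $\D_0+V-z\colon H^{1/2}\to H^{-1/2}$ is invertible.
\item If $V\in\Gamma^0$ is Hermitian, then $\D_V$ is selfadjoint with essential spectrum $\sigma(\D_0)$, and $\D_0+V-z\colon H^{1/2}\to H^{-1/2}$ is invertible for all $z\in\rho(\D_V)$.
\end{enumerate}
\end{lemma}

In both cases we keep the notation $R_{\D_V}(z)$ for the inverse.

\begin{proof}
(i) Write $V=w^{1/2}Uw^{1/2}$ with $w=|V|$ and $|U|\le1$, and let $Q(z)=w^{1/2}R_{\D_0}(z)w^{1/2}$. If $\D_Vu=zu$, then for small $\e>0$
\[
w^{1/2}u=-Q(z+i\e)Uw^{1/2}u-i\e\,w^{1/2}R_{\D_0}(z+i\e)u .
\]
Since $\D_0$ has no eigenvalues, $\e R_{\D_0}(z+i\e)u\to0$ in $H^{1/2}$ by dominated convergence. Lemma~\ref{lem2} then gives $C_0\n{u}_w\le\Lambda(z)\n{V}_\Gamma\n{u}_w$. So $Vu=0$, and therefore $u=0$. For $z\in\rho(\D_0)$ we have $\n{Q(z)}<1$, and the inverse is
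\begin{equation}\label{resolvent}
R_{\D_0}(z)-R_{\D_0}(z)w^{1/2}U(1+Q(z)U)^{-1}w^{1/2}R_{\D_0}(z).
\end{equation}

(ii) Write $V=V_1+V_2$, with both terms Hermitian, $V_1$ bounded and $\n{V_2}_\Gamma<C_0$. As $\Lambda(\pm i)=1$, part (i) shows that the symmetric operator $\D_{V_2}$ is selfadjoint. Hence so is $\D_V$. Let $z\in\rho(\D_V)$, $g\in H^{-1/2}$ and $u_0=R_{\D_{V_2}}(i)g$. Then $u_0-R_{\D_V}(z)(V_1+i-z)u_0$ is the unique solution in $H^{1/2}$ of $(\D_0+V-z)u=g$. Finally, $V\colon H^{1/2}\to H^{-1/2}$ is a norm limit of compact operators. So $R_{\D_V}(i)-R_{\D_0}(i)=-R_{\D_V}(i)VR_{\D_0}(i)$ is compact, and Weyl's theorem applies.
\end{proof}

The counterexamples use a converse statement. Its proof is Takagi's argument for complex symmetric operators \cite{GP}. A related construction is used in \cite{BC}. Let $P_+=(1+\alpha_0)/2$.

\begin{lemma}[Converse principle]\label{lem8}
Let $v_0$ and $w\ge0$ be bounded scalar functions with compact support, and let $H=-\Delta+v_0$.
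\begin{enumerate}[label=(\roman*)]
\item If $\zeta\in\rho(H)$ and $s=\n{w^{1/2}R_H(\zeta)w^{1/2}}>0$, then $\zeta$ is an eigenvalue of $H+v$ for some $v$ with $|v|\le w/s$.
\item If $z\ne-m$ and $z^2-m^2$ is an eigenvalue of $H$, then $z$ is an eigenvalue of $\D_V$ for $V=(m+z)^{-1}v_0P_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $Q=w^{1/2}R_H(\zeta)w^{1/2}$ is compact, and $Q^*\phi=\overline{Q\bar\phi}$. So the antilinear map $T\phi=\overline{Q\phi}$ satisfies $T^2=Q^*Q$. Take $\phi_0\ne0$ with $T^2\phi_0=s^2\phi_0$. Let $\phi=T\phi_0+s\phi_0$ if this is nonzero, and $\phi=i\phi_0$ otherwise. In both cases $T\phi=s\phi$. The function $\psi=R_H(\zeta)w^{1/2}\phi$ then satisfies $w^{1/2}\psi=s\bar\phi$. Hence $\psi\neq0$ and
\[
|(H-\zeta)\psi|=w^{1/2}|\phi|=s^{-1}w|\psi| .
\]
We take $v=-(H-\zeta)\psi/\psi$ where $\psi\ne0$, and $v=0$ elsewhere.

(ii) Let $\psi$ be an eigenfunction, choose $\sigma\in\C^N\setminus\{0\}$ with $\alpha_0\sigma=\sigma$, and put $u=(\D_0+z)(\psi\sigma)$. Since $P_+\alpha_j\sigma=0$ for $j\ge1$, we have $P_+u=(m+z)\psi\sigma\ne0$. Moreover $(\D_0-z)u=-v_0\psi\sigma=-Vu$.
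\end{proof}

To bound $s$ from below when $v_0=0$, we use the identity $\Im R_{-\Delta}(\zeta)=\Im\zeta\,R_{-\Delta}(\zeta)R_{-\Delta}(\zeta)^*$. It gives
\begin{equation}\label{lower}
|\Im\zeta|\,\n{u}_w^2\le\n{w^{1/2}R_{-\Delta}(\zeta)w^{1/2}}\,\n{(-\Delta-\zeta)u}^2,\qquad u\in H^2 .
\end{equation}

\section{Proof of the Theorems}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem7}, every eigenvalue satisfies $\Lambda(z)\n{V}_\Gamma\ge C_0$. For $m>0$ this means $|z+m|\ge\mathcal V|z-m|$ or $|z-m|\ge\mathcal V|z+m|$, and these inequalities describe the two disks. For $m=0$ it is impossible.

Similarity follows from Kato's theorem \cite[Theorem~1.5]{Kat}. In our setting it states that, if $\sup_{z\notin\R}\n{Q(z)}<1$, then \eqref{resolvent} is the resolvent of an operator similar to $\D_0$.

For (iii), we repeat the first part of the proof of Lemma~\ref{lem7}(i) with $-\Delta$ in place of $\D_0$ and Lemma~\ref{lem1} in place of Lemma~\ref{lem2}.
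\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The weight below is a quasi-periodic version of Cairo's counterexample \cite{Cai}, written as a Riesz product.

\smallskip
\textit{Choice of the frequencies.} Let $M\ge n$ be a large integer, and let $\Xi$ be the matrix with columns $\xi_1,\dots,\xi_M\in\mathbb S^{n-1}$. Suppose that $\beta^1,\dots,\beta^n\in\{0,\pm1\}^M$ are linearly independent. Then $\det(\Xi\beta^1,\dots,\Xi\beta^n)$ is a nonzero polynomial in $\Xi$, and it is affine in each $\xi_j$ by the Cauchy--Binet formula. So it does not vanish identically on $(\mathbb S^{n-1})^M$, and by analyticity it is nonzero almost everywhere there. Fix distinct $\xi_j$ for which all these determinants are nonzero.

By compactness there is $c_M>0$ such that, for every unit vector $\nu$, the set
\[
\{\beta\in\{0,\pm1\}^M\colon|\nu\cdot\Xi\beta|<c_M\}
\]
spans a space of dimension at most $n-1$. A vector in that space is determined by $n-1$ suitable coordinates, so the set has at most $3^{n-1}$ elements. Consider
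\[
W(x)=\prod_{j=1}^M\big(1+\cos(\xi_j\cdot x)\big)=\sum_{\beta\in\{0,\pm1\}^M}2^{-\sum_j|\beta_j|}\,e^{ix\cdot\Xi\beta}\ge0 .
\]
If $T$ is large, the mean of $W$ over any segment of length $T$ is at most $3^{n-1}+1$. Since $W$ is uniformly continuous, there is $\vartheta>0$ such that the mean is at most $3^n$ over any arc of length $T$ whose unit tangent oscillates by at most $\vartheta$.

\smallskip
\textit{Integrals over regular curves.} Let $w=L^{-1}W\one_{B(0,L)}$, where $L\to\infty$ with $M$ fixed, and let $\gamma$ be regular. If its length is at most $\sqrt L$, then $\int_\gamma w\,ds=o(1)$. Otherwise, take an arc of $\gamma$ of length at most $6L$ containing $\gamma\cap B(0,L)$. Cut it into arcs of length $T$ and one shorter arc. For large $L$, under either regularity condition, the tangent oscillates by more than $\vartheta$ on at most $A/\vartheta$ of them. Thus, uniformly over regular curves,
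\[
\int_\gamma w\,ds\le6\cdot3^n+o(1).
\]

\smallskip
\textit{The eigenvalue.} Let $\zeta=1+i/L$ and $u=\chi(x/L)\sum_je^{i\xi_j\cdot x}$, where $\chi\in C_0^\infty$ equals $1$ on the unit ball. We have
\[
(-\Delta-\zeta)u=-\frac1L\sum_je^{i\xi_j\cdot x}\Big(2i\xi_j\cdot\nabla\chi+i\chi+\frac{\Delta\chi}L\Big)(x/L).
\]
By the Riemann--Lebesgue lemma, $\n{(-\Delta-\zeta)u}^2\le C_nML^{n-2}$ for large $L$. The coefficients of $W$ are nonnegative, and those at the frequencies $\xi_j-\xi_l$ are at least $1/4$. So $W|\sum_je^{i\xi_j\cdot x}|^2$ has mean at least $M^2/4$, and $\n{u}_w^2\ge c_nM^2L^{n-1}$ for large $L$. By \eqref{lower},
\[
\n{w^{1/2}R_{-\Delta}(\zeta)w^{1/2}}\ge c_nM .
\]
Lemma~\ref{lem8}(i) now gives $v$ such that $\zeta$ is an eigenvalue of $-\Delta+v$ and $\int_\gamma|v|\,ds\le C_n/M$ for every regular curve. As $M$ is arbitrary, the claim about Theorem~\ref{thm1}(iii) follows.

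For the Dirac operator, let $\lambda\ge1/\e$ and let $z$ be the square root of $m^2+\lambda^2\zeta$ with positive real part. Then $z\notin\R$ and $\Re z\ge\lambda$. By Lemma~\ref{lem8}(ii), $z$ is an eigenvalue of $\D_V$ for $V=(m+z)^{-1}\lambda^2v(\lambda\,\cdot)P_+$. We have $|V|\le\lambda|v(\lambda\,\cdot)|$, and dilates of regular curves are regular. It suffices to take $M\ge C_n/\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\D_Vu=Eu$ with $|E|>m$, and split $V$ as in Lemma~\ref{lem3}. Let $\chi\in C_0^\infty(B(0,2))$ equal $1$ on $B(0,1)$. For $L>L_0>0$, apply that lemma to $\chi(x/L)u$ with
\[
w=L_0^{-1}\one_{B(0,L_0)}+L^{-1}\one_{B(0,2L)}.
\]
By \eqref{ball} we have $\n{w}_\Gamma\le18$. Hence
\[
\frac1{L_0}\int_{|x|<L_0}|u|^2\le\frac CL\int_{|x|<2L}|u|^2 .
\]
Letting $L\to\infty$, we find $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Lemma~\ref{lem7} and Theorem~\ref{thm3}, the operator is selfadjoint, $\mathcal E\subset[-m,m]$, and $\sigma(\D_V)=\sigma(\D_0)\cup\mathcal E$.

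(i) Let $\n{w}_\Gamma=1$ and $z=E+iy$. Suppose first that $|E|\ge m+\eta/2$, so that $y\ne0$. For $h\in L^2$ put $u=R_{\D_V}(z)w^{1/2}h\in H^{1/2}$. Since $V$ is Hermitian,
\begin{equation}\label{mass}
|y|\n{u}^2\le\n{h}\n{u}_w .
\end{equation}
Take a smooth partition $\sum_l\chi_l^2=1$ with $|\nabla\chi_l|\le C|y|$, where the $\chi_l$ are supported in balls $B_l$ of radius $1/|y|$ with bounded overlap. Then
\[
|(\D_0+V-E)(\chi_lu)|\le|\chi_l|\,w^{1/2}|h|+C|y|\one_{B_l}|u| .
\]
Apply Lemma~\ref{lem3} to $\chi_lu$ with the weight $w+|y|\one_{B_l}$, whose norm is at most $7$. Squaring, summing over $l$ and using \eqref{mass}, we get
\[
\n{u}_w^2\le C\n{h}^2+C|y|\n{u}^2\le C\n{h}^2+C\n{h}\n{u}_w .
\]
So $\n{u}_w\le C\n{h}$ whenever $|E|\ge m+\eta/2$ and $y\neq0$.

If $|E|<m+\eta/2$, then $\dist(z,\sigma(\D_V))\ge\eta/2$. Let $z'=m+\eta+i(y\pm1)$, with the sign chosen so that $|\Im z'|\ge1$. By the previous case and \eqref{mass}, at $z'$ and at $\bar z'$, the operators $R_{\D_V}(z')w^{1/2}$ and $w^{1/2}R_{\D_V}(z')$ have norm at most $C$. The estimate follows from the identity
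\[
R_{\D_V}(z)=R_{\D_V}(z')+(z-z')R_{\D_V}(z')\big[1+(z-z')R_{\D_V}(z)\big]R_{\D_V}(z').
\]

(ii) Let $\D_{V+V'}u=zu$ with $\dist(z,\mathcal E)\ge\eta$. If $z\in\rho(\D_V)$, then $u=-R_{\D_V}(z)V'u$. Part (i) with $w=|V'|$ gives $\n{u}_w\le C\e\n{u}_w$. For $\e<1/C$ we get $V'u=0$, and so $u=0$. Otherwise $z$ is real and $|z|\ge m+\eta$. If $\e\le\e_0/2$, then $V+V'$ satisfies the hypothesis of Lemma~\ref{lem3}, and the proof of Theorem~\ref{thm3} gives $u=0$.

For the last statement, let $I$ be a compact interval disjoint from $[-m,m]$. By (i) and Lemma~\ref{lem2}, for every weight $w$ the operator $w^{1/2}$ is relatively bounded and Kato smooth on $I$, for both $\D_V$ and $\D_0$. Taking for $w$ the indicator functions of balls, we see that the spectrum of $\D_V$ in $I$ is absolutely continuous. We also use the following theorem \cite[Theorem~XIII.31]{RS}: if two selfadjoint operators satisfy $H-H_0=A^*B$ as forms, with $A$ and $B$ relatively bounded and smooth on $I$ for $H$ and $H_0$ respectively, then the wave operators on $I$ exist and are complete. It applies to $V=|V|^{1/2}U|V|^{1/2}$. The intervals $I$ exhaust the spectrum of $\D_V$ up to the countable set $\mathcal E$, which completes the proof.
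\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
We construct $V=\sum_jq_jP_+$, where $q_j$ vanishes outside the slab $T_j=\{x\in(0,1)^n\colon x_2\in I_j\}$, for an open interval $I_j\subset(2^{-j},2^{1-j})$. Suppose that $q_1,\dots,q_{j-1}$ and $I_j$ have been chosen. For large $\lambda\ge j$ put
\[
z=\lambda+i,\qquad\zeta=z^2-m^2,\qquad H=-\Delta+(m+z)\sum_{l<j}q_l .
\]
Let $u=e^{i\lambda x_1}\chi_1(x_1)\chi_2(\widehat x_1)\in C_0^\infty(T_j)$ be nonzero, with $\chi_1$ independent of $j$. The earlier $q_l$ vanish on $T_j$, so as $\lambda\to\infty$
\[
(H-\zeta)u=-2i\lambda\,e^{i\lambda x_1}(\chi_1'+\chi_1)\chi_2+O(1).
\]
We fix $\lambda$ so large that $\n{(H-\zeta)u}\le C_3\lambda\n{u}$, where $C_3$ depends only on $\chi_1$.

If $\zeta\in\sigma(H)$, then it is an eigenvalue, because it is not real, and we set $q_j=0$. Otherwise $\n{\one_{T_j}R_H(\zeta)\one_{T_j}}\ge1/(C_3\lambda)$. We then take $v$ from Lemma~\ref{lem8}(i) and set $q_j=v/(m+z)$. In both cases $|q_j|\le C_3\one_{T_j}$. By Lemma~\ref{lem8}(ii), $z$ is an eigenvalue of $\D_{V_j}$, where $V_j=\sum_{l\le j}q_lP_+$.

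Since $V_j$ is bounded and relatively compact, this eigenvalue is isolated. Take a circle around $z$ of radius less than $1/(2j)$ that lies in $\rho(\D_{V_j})$. On this circle the resolvent is uniformly bounded from $L^2$ to $H^1$. By the H\"older and Sobolev inequalities, the norm of $V-V_j\colon H^1\to L^2$ is as small as we wish if $\sum_{l>j}|I_l|$ is small. We choose the later intervals so short that the Riesz projections of $\D_V$ and $\D_{V_j}$ for this circle differ by less than $1$ in norm. This imposes only finitely many conditions on each $I_l$. Then $|V|\le C_3$, and $\D_V$ has an eigenvalue $z_j$ inside the $j$-th circle for every $j$.
\end{proof}

\begin{remark}\label{deform}
For continuous $w\ge0$ with compact support, let
\[
\mathcal N(w)=\sup_{\zeta\notin[0,\infty)}|\zeta|^{1/2}\n{w^{1/2}R_{-\Delta}(\zeta)w^{1/2}}.
\]
By Lemma~\ref{lem8}, this is the best constant in the bound $|\zeta|^{1/2}\le t\,\mathcal N(w)$ for eigenvalues $\zeta\notin[0,\infty)$ of $-\Delta+v$ with $|v|\le tw$, $t>0$. Let $\delta\le1/6$, and let $\Phi$ range over the maps of $\R^n$ for which $\Phi-\mathrm{id}$ is $\delta$-Lipschitz. Then
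\[
c\n{w}_{\Gamma_\delta}\le\sup_\Phi\mathcal N(w\circ\Phi)\le C\n{w}_{\Gamma_{3\delta}} .
\]
The upper bound is Lemma~\ref{lem1}, because $\Phi$ maps $(e,\delta)$-curves to $(e,3\delta)$-curves. For the lower bound, use \eqref{lower} with $u=e^{i\lambda x_1}\chi_1(x_1/L)\chi_2(\widehat x_1)$ and $\zeta=\lambda^2+i\lambda/L$. Let $\lambda\to\infty$, then $L\to\infty$, and then let $|\chi_2|^2$ concentrate at a point. This shows that the integral of $w$ over any line is at most $C\mathcal N(w)$. Finally, extend an $(e,\delta)$-curve $\gamma$ to $\R$ with velocity $e$. It is then the image of the line $\R e$ under the admissible map $\Phi(x)=x+\gamma(x\cdot e)-(x\cdot e)e$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AAD} A.~A. Abramov, A.~Aslanyan and E.~B. Davies, Bounds on complex eigenvalues and resonances, \emph{J. Phys. A} 34 (2001), 57--72.

\bibitem{ACP} G.~Alberti, M.~Cs\"ornyei and D.~Preiss, Differentiability of Lipschitz functions, structure of null sets, and other problems, \emph{Proc. ICM 2010}, Vol.~III, 1379--1394.

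\bibitem{BRV} J.~A. Barcel\'o, A.~Ruiz and L.~Vega, Weighted estimates for the Helmholtz equation and some applications, \emph{J. Funct. Anal.} 150 (1997), 356--382.

\bibitem{BG} A.~Berthier and V.~Georgescu, On the point spectrum of Dirac operators, \emph{J. Funct. Anal.} 71 (1987), 309--338.

\bibitem{BC} S.~B\"ogli and J.-C. Cuenin, Counterexample to the Laptev--Safronov conjecture, \emph{Comm. Math. Phys.} 398 (2023), 1349--1370.

\bibitem{Cai} H.~Cairo, A counterexample to the Mizohata--Takeuchi conjecture, arXiv:2502.06137.

\bibitem{CGKOZZ} H.~Cairo, I.~Gottlieb Fenves, V.~Kova\v c, I.~Oliveira, D.~Zakharov and R.~Zhang, Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces, arXiv:2611.22465.

\bibitem{CIW} A.~Carbery, M.~Iliopoulou and H.~Wang, Some sharp inequalities of Mizohata--Takeuchi-type, \emph{Rev. Mat. Iberoam.} 40 (2024), 1387--1418.

\bibitem{CV} F.~Cardoso and G.~Vodev, Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II, \emph{Ann. Henri Poincar\'e} 3 (2002), 673--691.

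\bibitem{Cue17} J.-C. Cuenin, Eigenvalue bounds for Dirac and fractional Schr\"odinger operators with complex potentials, \emph{J. Funct. Anal.} 272 (2017), 2987--3018.

\bibitem{Cue20} J.-C. Cuenin, Embedded eigenvalues of generalized Schr\"odinger operators, \emph{J. Spectr. Theory} 10 (2020), 415--437.

\bibitem{CLT} J.-C. Cuenin, A.~Laptev and C.~Tretter, Eigenvalue estimates for non-selfadjoint Dirac operators on the real line, \emph{Ann. Henri Poincar\'e} 15 (2014), 707--736.

\bibitem{DFKS} P.~D'Ancona, L.~Fanelli, D.~Krej\v ci\v r\'ik and N.~M. Schiavone, Localization of eigenvalues for non-self-adjoint Dirac and Klein--Gordon operators, arXiv:2104.13647.

\bibitem{DFS} P.~D'Ancona, L.~Fanelli and N.~M. Schiavone, Eigenvalue bounds for non-selfadjoint Dirac operators, arXiv:2006.02778.

\bibitem{Dat} K.~Datchev, Quantitative limiting absorption principle in the semiclassical limit, \emph{Geom. Funct. Anal.} 24 (2014), 740--747.

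\bibitem{EGG} M.~B. Erdo\u gan, M.~Goldberg and W.~R. Green, Limiting absorption principle and Strichartz estimates for Dirac operators in two and higher dimensions, \emph{Comm. Math. Phys.} 367 (2019), 241--263.

\bibitem{Fra} R.~L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials, \emph{Bull. Lond. Math. Soc.} 43 (2011), 745--750.

\bibitem{GP} S.~R. Garcia and M.~Putinar, Complex symmetric operators and applications. II, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3913--3931.

\bibitem{HWZ} J.~Hao, R.~Wang and R.~Zhang, Global Mizohata--Takeuchi for indicator weights of bounded complexity in $\R^2$, arXiv:2610.27659.

\bibitem{Kat} T.~Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{KRS} C.~E. Kenig, A.~Ruiz and C.~D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987), 329--347.

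\bibitem{KT} H.~Koch and D.~Tataru, Carleman estimates and absence of embedded eigenvalues, \emph{Comm. Math. Phys.} 267 (2006), 419--449.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem{Vod} G.~Vodev, Resolvent estimates for the magnetic Schr\"odinger operator, \emph{Anal. PDE} 7 (2014), 1639--1648.

\end{thebibliography}

\end{document}
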